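\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\chi_{\mathrm{triv}}}
\DeclareMathOperator{\Conc}{Conc}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Maximal flats, toric systems, and rigidity\\ in the space of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
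We classify the flats of maximal dimension in the space of filtrations of an ample line bundle, equipped with an $L^p$ metric, $1<p<\infty$. All of them come from base point free polytopes of numerically equivalent divisors. As an application, we characterize the convex bodies whose cone of convex functions embeds in this space.
\end{abstract}

\section{Introduction}

In this paper we determine all maximal flats in the space of filtrations of a polarized manifold. The main point is a rigidity theorem, which recovers a configuration of divisors from purely metric data.

Let $X$ be a complex projective manifold of dimension $n\geq 1$, and let $L$ be an ample line bundle on $X$. By $\N(L)$ we denote the space of linearly bounded multiplicative filtrations of the section ring of $L$, up to asymptotic equivalence. This space carries metrics $d_p$, $p\geq 1$ \cite{CM15,BJ25}. It contains the test configurations of K-stability, and it may be viewed as part of the boundary at infinity of the space of K\"ahler metrics in $c_1(L)$ \cite{Fin25}.

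A \emph{flat} of dimension $m$ is an isometric embedding $\xi\mapsto\Phi_\xi$ of an $m$-dimensional real normed space $V$ into $(\N(L),d_p)$, for some $p\in(1,\infty)$. Two flats defined on $V$ are \emph{parallel} if $d_p(\Phi_\xi,\Phi'_\xi)$ is bounded.

The space $\N(L)$ is a nonpositively curved limit of buildings, so one would like to know its flats. This question goes back to Donaldson \cite{Do99} for K\"ahler metrics and to Codogni \cite{Cod19} for filtrations, and several constructions have been found recently. Reboulet--Witt Nystr\"om embedded cones of decreasing convex functions of one variable \cite{RWN25}. Darvas--McCleerey produced flats of positive metrics from $n+1$ sections without common zeros \cite{DM26}. Most recently, Reboulet showed that a finite map from $X$ to a toric variety embeds the bounded convex functions on the moment polytope into $\N(L)$ \cite{Reb26}. To our knowledge, no converse to any of these constructions was known. We prove a complete converse for flats of maximal dimension.

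\paragraph{Toric systems and their flats.}
Let $P$ be an $n$-dimensional compact convex set, equipped with its Lebesgue probability measure. A \emph{toric system} on $P$ is an affine map $y\mapsto D_y$ from $P$ to the effective $\R$-divisors on $X$ such that
\[
D_y\equiv L \ \text{ for all } y\in P, \qquad \bigcap_{y\in P}\supp D_y=\emptyset .
\]
Here $\equiv$ is numerical equivalence. Pulling back the invariant divisors of an ample class by a finite map to a toric variety gives an example, but there are others. On a curve, one can take the segment joining any two effective $\R$-divisors of degree $\deg L$ with disjoint supports.

Let $\Conc(P)$ be the cone of bounded, upper semicontinuous (usc), concave functions on $P$. For $f\in\Conc(P)$ and $s\in H^0(X,kL)$ we put
\begin{equation}\label{eq:chif}
\varphi_f(v):=\max_{y\in P}\big(f(y)-v(D_y)\big),\qquad
\chi_f(s):=\inf_v\big(v(s)+k\varphi_f(v)\big),
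\end{equation}
where $v$ runs over the divisorial valuations of $X$. Our first result extends the construction of \cite{Reb26}, for smooth $X$ and ample $L$, to real coefficients and numerical equivalence.

\begin{theorem}\label{thm:exist}
For any toric system on $P$, any $p\geq 1$ and any $f,g\in\Conc(P)$,
\[
d_p(\chi_f,\chi_g)=\|f-g\|_{L^p(P)}.
\]
\end{theorem}

In particular, letting $\ell$ range over the space $\Aff(P)$ of affine functions, the map $\ell\mapsto\chi_{f+\ell}$ is a flat of dimension $n+1$.

\paragraph{The classification of maximal flats.}
Our main result says that there are no other flats of this dimension.

\begin{theorem}\label{thm:main}
Let $\Phi:V\to\N(L)$ be a flat. Then $\dim V\leq n+1$. If equality holds, there exist an $n$-dimensional compact convex set $P$ spanning $V^*$, a toric system $D$ on $P$, and $f\in\Conc(P)$, all unique, such that
\[
\Phi_\xi=\chi_{f+\xi},\qquad \xi\in V.
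\]
The flats parallel to $\Phi$ are exactly the maps $\xi\mapsto\chi_{g+\xi}$ with $g\in\Conc(P)$.
\end{theorem}

Thus the parallel set of a maximal flat is always isometric to a cone $\Conc(P)$. No finite generation or rationality is assumed here. Even so, the body $P$ turns out to be very special.

\begin{theorem}\label{thm:shape}
If $P$ carries a toric system $D$, then $P$ is a simple polytope with at most $n+\rho(X)$ facets, where $\rho(X)$ is the Picard number. If $a_1,\dots,a_r\geq 0$ are affine equations of the facets, then
\[
D_y=\sum_j a_j(y)E_j
\]
for nonzero effective $\R$-divisors $E_j$. A collection of the $E_j$ has a common point if and only if the corresponding facets do.
\end{theorem}

The bound on the number of facets is attained on toric manifolds. At the other extreme, the examples of \cite{DM26,Reb26} are essentially the only ones:

\begin{corollary}\label{cor:rho}
If $\rho(X)=1$, every flat of dimension $n+1$ comes from a simplex of divisors $\sum_{j=0}^n y_jD_j$. Here $D_0,\dots,D_n\equiv L$ are effective $\R$-divisors with no common point.
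\end{corollary}

\paragraph{Applications to Okounkov bodies.}
Reboulet and Witt Nystr\"om asked whether the bounded convex functions on an Okounkov body of $(X,L)$ embed isometrically into $\N(L)$; see the introduction of \cite{Reb26}. After a change of sign, the classification gives an exact criterion, valid for any convex body.

\begin{theorem}\label{thm:body}
Let $\Delta$ be an $n$-dimensional compact convex set and let $p\in(1,\infty)$, $p\neq 2$. Then the following are equivalent:\\
(i) $(\Conc(\Delta),\|\cdot\|_{L^p})$ embeds isometrically into $(\N(L),d_p)$.\\
(ii) $\Delta$ carries a toric system.\\
For $p=2$ the same holds if the embedding in (i) is required to preserve order.
\end{theorem}

Condition (ii) holds for every simplex. It fails for some Okounkov bodies of $\mathbb{P}^3$ and of abelian surfaces (Section \ref{sec:body}). We do not know if the order hypothesis can be removed when $p=2$. We also do not classify flats of smaller dimension, or isometric embeddings for $d_1$, whose geodesics are not unique.

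\paragraph{Connections with the literature.}
The one deep result that we use is the valuative description of asymptotic equivalence due to Boucksom--Jonsson \cite{BJ25}, recalled in Theorem \ref{thm:BJ}. The geodesics of $\N(L)$ were introduced in \cite{Reb22,BLXZ23}. Their uniqueness is proved below by the method that Darvas--Lu used for K\"ahler potentials \cite[Section 3]{DL20}. The function $f$ of Theorem \ref{thm:main} is modeled on the concave transform of Boucksom--Chen \cite{BC11} and Witt Nystr\"om \cite{WN14}. Our description of parallel sets refines, in this setting, the product decomposition in CAT(0) spaces \cite[Chapter II.2]{BH99}. Lastly, the data in Theorem \ref{thm:shape} resemble Cox's description of maps to a toric variety \cite{Cox95}.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} collects background on filtrations and divisors. In Section \ref{sec:geod} we prove uniqueness of geodesics and attach a homogeneous flat to each flat. Theorems \ref{thm:exist} and \ref{thm:shape} are proved in Section \ref{sec:exist}, Theorem \ref{thm:main} in Section \ref{sec:rigid}, and Theorem \ref{thm:body} in Section \ref{sec:body}.

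\section{Preliminaries}\label{sec:prelim}

\subsection{The $L^p$ geometry of the space of filtrations}

A \emph{filtration} of a finite dimensional vector space $U$ is a function $\chi:U\to\R\cup\{+\infty\}$, infinite only at $0$, whose superlevel sets $\F^\lambda_\chi U:=\{\chi\geq\lambda\}$ are subspaces. A basis $(s_i)$ is \emph{orthogonal} for $\chi$ if $\chi(\sum c_is_i)=\min_{c_i\neq0}\chi(s_i)$. Any two filtrations have a common orthogonal basis.

The \emph{weight} of $U$ is $w_\chi(U):=\sum_i\chi(s_i)$, for any orthogonal basis. For a subspace $U'\subset U$ we use the restricted filtration. If $|\chi|\leq C$ on nonzero vectors, then
\begin{equation}\label{eq:weight}
w_\chi(U')=\int_{-C}^{C}\dim(U'\cap\F^\lambda_\chi U)\,d\lambda-C\dim U'.
\end{equation}

Let $R_k:=H^0(X,kL)$ and $N_k:=\dim R_k$. A \emph{filtration of $L$} is a filtration $\chi$ of each $R_k$, $k\geq1$, such that $\chi(ss')\geq\chi(s)+\chi(s')$ and $|\chi|\leq Ck$ on $R_k\setminus\{0\}$ for some constant $C$. Inequalities between filtrations are always understood on $R_k\setminus\{0\}$. The trivial filtration $\triv$ vanishes there.

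Given two filtrations and a common orthogonal basis $(s_i)$ of $R_k$, set
\[
d_{p,k}(\chi,\chi'):=\Big(\frac1{N_k}\sum_i\Big|\frac{\chi(s_i)-\chi'(s_i)}{k}\Big|^p\Big)^{1/p}.
\]
This is a distance \cite[Section 3]{BE21}. By \cite{BC11,CM15}, the limit $d_p:=\lim_k d_{p,k}$ exists, and the measures $N_k^{-1}\sum_i\delta_{\chi(s_i)/k}$ converge weakly to a compactly supported measure $\mu_\chi$. We write $\vol(\chi)$ for the mean of $\mu_\chi$.

Since filtrations are linearly bounded, the condition $d_p(\chi,\chi')=0$ does not depend on $p$. We denote it by $\chi\sim\chi'$, and $\N(L)$ is the quotient by this relation. If $\chi\leq\chi'$, then $d_1(\chi,\chi')=\vol(\chi')-\vol(\chi)$. By polarizing $d_2$, the limit
\[
\langle\chi,\chi'\rangle:=\lim_k\frac1{k^2N_k}\sum_i\chi(s_i)\chi'(s_i)
\]
exists and depends only on the classes of $\chi$ and $\chi'$.

We denote by $\chi\boxplus\chi'$ the filtration for which $(s_i)$ is orthogonal, with values $\chi(s_i)+\chi'(s_i)$. Its superlevel sets are $\sum_{a+b=\lambda}\F^a_\chi\cap\F^b_{\chi'}$. Hence it is independent of the basis, it is multiplicative, and it is monotone in both arguments. Moreover
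\[
\chi\boxplus\chi'\geq\chi+\chi',\qquad \vol(\chi\boxplus\chi')=\vol(\chi)+\vol(\chi').
\]
The segment $t\mapsto(1-t)\chi\boxplus t\chi'$ is a geodesic for every $d_p$.

\subsection{Valuations and maximal filtrations}

By a \emph{valuation} we mean $v=c\ord_F$, where $F$ is a prime divisor on a smooth birational model of $X$ and $c\geq 0$ is rational. This includes the trivial valuation. For a filtration $\chi$ define
\[
\varphi_\chi(v):=\sup_{k\geq1,\ s\in R_k\setminus\{0\}}\frac{\chi(s)-v(s)}{k},\qquad
\chi^{\max}(s):=\inf_v\big(v(s)+k\varphi_\chi(v)\big),\quad s\in R_k.
\]

\begin{theorem}[Boucksom--Jonsson \cite{BJ25}]\label{thm:BJ}
Two filtrations satisfy $\chi\sim\chi'$ if and only if $\varphi_\chi(v)=\varphi_{\chi'}(v)$ for all valuations $v$.
\end{theorem}

It is immediate that $\chi^{\max}\geq\chi$ is a filtration with $\varphi_{\chi^{\max}}=\varphi_\chi$. So $\chi^{\max}$ is the largest filtration equivalent to $\chi$. We call such filtrations \emph{maximal}, and \emph{we always represent points of $\N(L)$ by maximal filtrations}. This also defines the order on $\N(L)$.

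Positive multiples of maximal filtrations are maximal. Also, $\chi\leq\chi'+Ck$ implies $\chi^{\max}\leq\chi'^{\max}+Ck$. We say that $\chi_j\to\chi$ \emph{uniformly} if $|\chi_j-\chi|\leq\eps_jk$ with $\eps_j\to0$. It follows that uniform limits of maximal filtrations are maximal.

\subsection{A norm on divisors}

Put $\deg E:=E\cdot L^{n-1}$. Let $\mathcal D$ be the Banach space of formal sums $\sum c_EE$ of prime divisors for which the norm $\sum|c_E|\deg E$ is finite.

The degree is positive on the nonzero classes of the pseudoeffective cone. Hence the numerical class of a prime divisor $E$ has size $O(\deg E)$. If $F$ is a prime divisor on a smooth model $\pi:Y\to X$ and $H$ is ample on $Y$, we get
\[
\ord_F(E)\,F\cdot H^{n-1}\leq\pi^*E\cdot H^{n-1}\leq C\deg E .
\]
Therefore the numerical class and each valuation extend to continuous linear maps on $\mathcal D$. In particular $v(s)\leq C_vk$ for $s\in R_k\setminus\{0\}$.

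\section{Uniqueness of geodesics and recession flats}\label{sec:geod}

The first lemma is the analog for filtrations of \cite[Theorem 1.2]{DL20}. As there, we compare with the linear $L^p$ geometry at the intermediate point, and then use uniform convexity.

\begin{lemma}\label{lem:unique}
Let $1<p<\infty$ and $t\in(0,1)$. Suppose that
\[
d_p(\chi,\zeta)=t\,d_p(\chi,\chi'),\qquad d_p(\zeta,\chi')=(1-t)\,d_p(\chi,\chi').
\]
Then $\zeta\sim\chi_t:=(1-t)\chi\boxplus t\chi'$.
\end{lemma}

\begin{proof}
Fix $k$. Take a common orthogonal basis $(s_i)$ of $R_k$ for $\chi$ and $\chi'$, ordered so that $\chi_t(s_i)$ is nonincreasing. Let $U_i$ be the span of $s_1,\dots,s_i$. For a filtration $\theta$ of $R_k$, define $r(\theta)\in\R^{N_k}$ by
\[
r(\theta)_i:=k^{-1}\max\{\theta(s): s\in U_i\setminus U_{i-1}\}.
\]
We give $\R^{N_k}$ the $L^p$ norm of the uniform probability measure.

If a basis is adapted to the flag $U_\bullet$ and orthogonal for $\theta$, then $r(\theta)$ lists the values of $\theta/k$ on it. Such a basis always exists, and it is automatically orthogonal for $\chi_t$. Hence $\|r(\zeta)-r(\chi_t)\|=d_{p,k}(\zeta,\chi_t)$.

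Next, any segment of filtrations splits into finitely many pieces, on each of which all superlevel sets belong to one complete flag. Choose a basis adapted both to that flag and to $U_\bullet$. Then $r$ is isometric on that piece, so $r$ is $1$-Lipschitz.

Put $x=r(\chi)$, $x'=r(\chi')$, $z=r(\zeta)$ and $d=d_p(\chi,\chi')$. As $k\to\infty$,
\[
\|x-x'\|=d+o(1),\qquad\|z-x\|\leq td+o(1),\qquad\|z-x'\|\leq(1-t)d+o(1).
\]
By Clarkson's theorem \cite{Cl36}, $L^p$ spaces are uniformly convex with a modulus depending only on $p$. Thus $d_{p,k}(\zeta,\chi_t)=\|z-(1-t)x-tx'\|\to0$.
\end{proof}

Consequently every flat satisfies
\begin{equation}\label{eq:affine}
\Phi_{(1-t)\xi+t\eta}\sim(1-t)\Phi_\xi\boxplus t\Phi_\eta,\qquad t\in[0,1].
\end{equation}
The left side is maximal, so it dominates the right side. Hence $\xi\mapsto\Phi_\xi(s)$ is concave for each nonzero section $s$.

We fix a basis $e_1,\dots,e_m$ of $V$. We write $|\xi|$ for the corresponding $\ell^1$ norm on $V$, and $|y|$ for the dual $\ell^\infty$ norm on $V^*$.

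\begin{proposition}\label{prop:recession}
For any flat $\Phi$, the uniform limit $\psi_\xi:=\lim_{t\to\infty}t^{-1}\Phi_{t\xi}$ exists. It defines a positively homogeneous flat, which depends only on the parallel class of $\Phi$. For some $A>0$ and all $\xi,\eta\in V$:\\
(i) $\psi_{\xi+\eta}\geq\psi_\xi+\psi_\eta$, \ $\psi_\xi+\psi_{-\xi}\leq0$, \ and $|\psi_\xi|\leq Ak|\xi|$.\\
(ii) $\Phi_{\xi+\eta}\sim\Phi_\xi\boxplus\psi_\eta$. In particular $\Phi_{\xi+\eta}\geq\Phi_\xi+\psi_\eta$.
\end{proposition}

\begin{proof}
Suppose that $|\Phi_0|\leq Ck$ and $t\geq1$. By \eqref{eq:affine}, $\Phi_\xi$ is equivalent to a filtration within $Ck$ of $t^{-1}\Phi_{t\xi}$. By maximality, $|\Phi_\xi-t^{-1}\Phi_{t\xi}|\leq Ck$.

Replacing $\xi$ by $r\xi$ and dividing by $r$, we see that $t^{-1}\Phi_{t\xi}$ is uniformly Cauchy. Its limit $\psi_\xi$ is a maximal filtration, and $|\Phi_\xi-\psi_\xi|\leq Ck$. Distances pass to the limit, so $\psi$ is a flat. For the same reason, parallel flats have the same limit.

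The function $\xi\mapsto\psi_\xi(s)$ is concave and positively homogeneous, which gives the first two inequalities of (i). The third follows if we choose $A$ with $\psi_{\pm e_i}\geq-Ak$.

By (i) we have $|\psi_{\xi+\eta}-\psi_\eta|\leq Ak|\xi|$. Hence $t^{-1}\Phi_{\xi+t\eta}\to\psi_\eta$ uniformly. Now (ii) follows by letting $t\to\infty$ in
\[
\Phi_{\xi+\eta}\sim(1-t^{-1})\Phi_\xi\boxplus t^{-1}\Phi_{\xi+t\eta}.\qedhere
\]
\end{proof}

We call $\psi$ the \emph{recession flat} of $\Phi$. It is its own recession flat, so (ii) applies to it as well. In particular
\begin{equation}\label{eq:volzero}
\vol(\psi_\xi)+\vol(\psi_{-\xi})=0.
\end{equation}

\section{The flats of a toric system}\label{sec:exist}

In this section $D_y=\sum_Ea_E(y)E$ is a toric system on $P$. The sum is finite and each $a_E$ is affine. We write $|Q|$ for the measure of a set $Q$, normalized by $|P|=1$.

Choosing a point in the center of $v$, we see that
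\begin{equation}\label{eq:bpf}
\min_{y\in P}v(D_y)=0\quad\text{for every valuation } v.
\end{equation}
Hence $\chi_f$ is a filtration, with $k\inf f\leq\chi_f\leq k\sup f$. For a nonempty compact convex set $Q\subset P$, put
\[
m_v(Q):=\min_{y\in Q}v(D_y),\qquad S(Q)_k:=\{s\in R_k:\ v(s)\geq k\,m_v(Q)\text{ for all }v\}.
\]
These spaces increase with $Q$. By \eqref{eq:bpf} we have $S(P)_k=R_k$. More generally, for $y\in P$ and $\tau\in[0,1]$,
\begin{equation}\label{eq:homothet}
S\big(\tau y+(1-\tau)P\big)_k=\{s\in R_k:\ \dv s\geq\tau kD_y\}.
\end{equation}

If $\tau<1$, the numerical class of $kL-\lceil\tau kD_y\rceil$ is $(1-\tau)kL+O(1)$. By Kodaira vanishing and Castelnuovo--Mumford regularity, this line bundle is globally generated for large $k$. So for each $v$ and all large $k$,
\begin{equation}\label{eq:generic}
\text{the space \eqref{eq:homothet} contains a section $s$ with } v(s)=\tau k\,v(D_y)+O(1).
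\end{equation}

\begin{lemma}\label{lem:levels}
Let $f\in\Conc(P)$ and $s\in R_k\setminus\{0\}$.\\
(i) If $s\in S(Q)_k$, then $\chi_f(s)\geq k\inf_Qf$.\\
(ii) If $\chi_f(s)\geq tk$, then $s\in S(\{f\geq t\})_k$.\\
(iii) $\varphi_{\chi_f}=\varphi_f$. In particular $\chi_f$ is maximal.
\end{lemma}

\begin{proof}
For (i), test the maximum in \eqref{eq:chif} at a point of $Q$ where $v(D_y)=m_v(Q)$.

For (ii), fix $v$. Applying \eqref{eq:chif} to the multiples of $v$ gives
\[
\inf_{c\geq0}\ \max_{y\in P}\Big(f(y)+c\big(v(s)/k-v(D_y)\big)\Big)\geq t .
\]
By the minimax theorem, some $y$ satisfies both $f(y)\geq t$ and $v(D_y)\leq v(s)/k$.

In (iii), the inequality $\varphi_{\chi_f}\leq\varphi_f$ holds by definition. By (i) and \eqref{eq:generic},
\[
\varphi_{\chi_f}(v)\geq\tau f(y)+(1-\tau)\inf f-\tau v(D_y).
\]
Letting $\tau\to1$ gives the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:generate}
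Let $Q,Q_1,\dots,Q_J\subset P$ be compact convex sets. Suppose that the interiors of the $Q_j$, relative to $P$, cover $Q$. Then $S(Q)_k\cap\sum_jS(Q_j)_k$ has codimension $o(N_k)$ in $S(Q)_k$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,k]$, let $H_k^\lambda$ be the span of all $s\in R_k$ such that $\dv s\geq\lambda D_y$ for some $y\in Q$. Since $Q$ is convex and $D$ is affine, the formula $\zeta(s):=\sup\{\lambda\in[0,k]:s\in H^\lambda_k\}$ defines a filtration of $L$.

By \eqref{eq:generic}, $\varphi_\zeta(v)\geq1-m_v(Q)$. Therefore $\zeta^{\max}\geq k$ on $S(Q)_k$.

Choose $\tau<1$ so close to $1$ that each set $\tau y+(1-\tau)P$, $y\in Q$, lies in some $Q_j$. By \eqref{eq:homothet}, $H_k^{\tau k}\subset\sum_jS(Q_j)_k$.

We have $\zeta\leq\zeta^{\max}$, and the two filtrations are equivalent. So \eqref{eq:weight} provides numbers $\lambda_k\in(\tau k,k)$ such that $\F^{\lambda_k}_\zeta R_k$ has codimension $o(N_k)$ in $\F^{\lambda_k}_{\zeta^{\max}}R_k$. The first space lies in $H^{\tau k}_k$, and the second contains $S(Q)_k$.
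\end{proof}

\begin{lemma}\label{lem:density}
For every compact convex $Q\subset P$, we have $\nu(Q):=\limsup_k\dim S(Q)_k/N_k\leq|Q|$.
\end{lemma}

\begin{proof}
Let $B_Q:=\sum_E(\min_Qa_E)E$. Every $s\in S(Q)_k$ satisfies $\dv s\geq kB_Q$. Hence $\nu(Q)\leq\vol(L-B_Q)/L^n$, where the volume of real classes is continuous and homogeneous of degree $n$ \cite[Section 2.2]{Laz04}. This has two consequences.

First, let $Q=\tau y+(1-\tau)P$ be a homothet of $P$. Then $L-B_Q\equiv(1-\tau)L$, and so $\nu(Q)\leq(1-\tau)^n=|Q|$.

Second, for any $Q$ and any $y\in Q$, the divisor $D_y-B_Q\equiv L-B_Q$ has coefficients $O(\diam Q)$. So $\nu(Q)\leq C(\diam Q)^n$.

Now let $Q$ be arbitrary and $\eta>0$. By Vitali's covering theorem, there are finitely many homothets $P_j\subset P$ such that $\sum_j|P_j|<|Q|+\eta$ and the compact set $K:=Q\setminus\bigcup_j\operatorname{int}P_j$ has measure less than $\eta$. For small $h$, the set $K$ is covered by the interiors of $O(\eta h^{-n})$ cubes of side $h$. Intersect these cubes with $P$ and apply Lemma \ref{lem:generate}. We obtain $\nu(Q)\leq|Q|+O(\eta)$.
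\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that $|f|,|g|\leq M$. By Lemma \ref{lem:levels}(ii), Lemma \ref{lem:density} and \eqref{eq:weight},
\begin{equation}\label{eq:volupper}
\vol(\chi_f)\leq\int_Pf .
\end{equation}

Fix $\eta>0$. Cut $P$ by a fine cubical grid into convex bodies $Q_j$, and let $Q_j'$ be a slightly larger compact convex neighborhood of $Q_j$ in $P$. Put $f_j:=\inf_{Q_j'}f$ and $g_j:=\inf_{Q_j'}g$. Bounded concave functions are Riemann integrable, so we can arrange that
\[
\sum_j|Q_j'|\leq1+\eta,\qquad \sum_j\int_{Q_j}(f-f_j)\leq\eta,\qquad\sum_j\int_{Q_j}(g-g_j)\leq\eta .
\]

Apply Lemma \ref{lem:generate} with $Q=P$. It gives a basis of $R_k$ consisting of $n_{j,k}$ vectors from each $S(Q_j')_k$, together with $o(N_k)$ other vectors. Lemma \ref{lem:density} gives $n_{j,k}\leq(|Q_j'|+o(1))N_k$. It follows that
\[
\limsup_k\sum_j\big|n_{j,k}/N_k-|Q_j|\big|\leq2\eta .
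\]

Let $\zeta_f$ be the filtration of $R_k$ for which this basis is orthogonal, with value $kf_j$ on the $j$-th group and value $-Mk$ on the other vectors. Define $\zeta_g$ in the same way.

By Lemma \ref{lem:levels}(i), $\zeta_f\leq\chi_f$. So $d_{1,k}(\zeta_f,\chi_f)$ is the normalized difference of the weights, and \eqref{eq:volupper} gives
\[
\limsup_kd_{1,k}(\zeta_f,\chi_f)\leq(1+2M)\eta .
\]
Since $d_{p,k}^p\leq(2M)^{p-1}d_{1,k}$ for these filtrations, $\zeta_f$ is also $d_{p,k}$-close to $\chi_f$. The same holds for $g$. On the other hand,
\[
d_{p,k}(\zeta_f,\zeta_g)^p=\sum_j\frac{n_{j,k}}{N_k}|f_j-g_j|^p=\int_P|f-g|^p+O(\eta)
\]
for large $k$. We conclude by letting $k\to\infty$ and then $\eta\to0$.
\end{proof}

The same estimates show that
\begin{equation}\label{eq:voleq}
\vol(\chi_f)=\int_Pf.
\end{equation}

\paragraph{The shape of a toric system.}
We extend $D$ affinely to the affine span of $P$. The first step toward Theorem \ref{thm:shape} is that a toric system can be neither enlarged nor shrunk.

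\begin{proposition}\label{prop:whole}
We have $P=\{y:D_y\geq0\}$. In particular, $P$ is a polytope, and $D$ does not restrict to a toric system on any smaller convex body.
\end{proposition}

\begin{proof}
Suppose that $P_1\supset P$ is a convex body on which $D_y\geq0$. Then $D$ is a toric system on $P_1$ too. For affine $\ell$, the filtrations attached to the two systems satisfy $\chi_\ell^P\leq\chi_\ell^{P_1}$.

By \eqref{eq:voleq}, the mean of $\ell$ over $P$ is at most its mean over $P_1$. Replacing $\ell$ by $-\ell$ shows that the means are equal, so $\chi_\ell^P\sim\chi_\ell^{P_1}$.

Measuring distances to $\triv$, we get $\|\ell\|_{L^p(P)}=\|\ell\|_{L^p(P_1)}$ for all $p$. Take $\ell\geq0$ on $P_1$ and let $p\to\infty$. Then $\max_P\ell=\max_{P_1}\ell$, and hence $P=P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
For an irreducible subvariety $Z\subset X$, let
\[
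G(Z):=\{y\in P:\ Z\not\subset\supp D_y\}.
\]
This is a nonempty face of $P$, and it increases with $Z$. We claim that
\begin{equation}\label{eq:dimface}
\dim G(Z)\geq\dim Z .
\end{equation}
Indeed, suppose that $\dim Z>0$ and take $y\in G(Z)$. Since $D_y$ is ample, its support meets $Z$ in codimension one. If $Z'$ is a component of the intersection, then $y\notin G(Z')$. So $G(Z')$ is a proper face of $G(Z)$, and \eqref{eq:dimface} follows by induction.

By \eqref{eq:dimface}, each nonzero $a_E$ vanishes on a facet. Hence $D_y=\sum_ja_j(y)E_j$ with $E_j$ effective, and $E_j\neq0$ by Proposition \ref{prop:whole}. Let $G_j$ be the $j$-th facet. For $x\in X$ put $J(x):=\{j:x\in\supp E_j\}$, so that
\[
G(x)=\bigcap_{j\in J(x)}G_j\neq\emptyset.
\]
Since $X$ is smooth, the divisors indexed by a subset $I\subset J(x)$ intersect in dimension at least $n-|I|$. By \eqref{eq:dimface},
\begin{equation}\label{eq:subsets}
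\dim\bigcap_{j\in I}G_j\geq n-|I|,\qquad I\subset J(x).
\end{equation}

Let $w$ be a vertex of $P$. Then $G(x)=\{w\}$ for some $x$. Otherwise we could choose a point different from $w$ in each of the finitely many faces $G(x)$. Together with $n+1$ affinely independent interior points, these would span a smaller body carrying a toric system, against Proposition \ref{prop:whole}.

For this $x$, choose $I\subset J(x)$ so that $(a_j)_{j\in I}$ is a basis of the span of $(a_j)_{j\in J(x)}$. Then $\bigcap_IG_j=\{w\}$, so $|I|=n$ by \eqref{eq:subsets}. In the coordinates $(a_j)_{j\in I}$, the polytope $P$ lies in the positive orthant. By \eqref{eq:subsets} it contains an initial segment of each positive axis, so it agrees with the orthant near $w$.

Thus $P$ is simple, and $J(x)$ is the set of all facets through $w$. This also proves the last assertion of the theorem.

It remains to count the facets. Let $[w,w']$ be an edge, and let $I$ index the $n-1$ facets containing it. Let $G_{j'}$ be the remaining facet through $w'$. Take a component $Z$ of $\bigcap_{j\in I}\supp E_j$; by \eqref{eq:dimface} it is a curve. It is disjoint from $E_j$ unless $G_j$ contains $w$ or $w'$. Therefore
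\[
0<L\cdot Z=D_w\cdot Z=a_{j'}(w)\,E_{j'}\cdot Z .
\]

Now suppose that $\sum c_jE_j\equiv0$, and that $c_j=0$ for all facets through $w$. Intersecting with $Z$ gives $c_{j'}=0$, so $c_j=0$ for all facets through $w'$. The edge graph of $P$ is connected, so all $c_j$ vanish. Hence the kernel of the map $c\mapsto[\sum c_jE_j]\in N^1(X)_\R$ has dimension at most $n$. We conclude that $r\leq n+\rho(X)$.
\end{proof}

\section{Rigidity of maximal flats}\label{sec:rigid}

Let $\Phi:V\to\N(L)$ be a flat of dimension $m$, with recession flat $\psi$. We first show that $\psi$ almost grades the section ring by points of $V^*$. When $m=n+1$, a dimension count will then force all sections of nearly the same grade to have nearly the same divisor.

\subsection*{Approximate weight spaces}

For $y\in V^*$ and $\eps>0$, define
\[
W(y,\eps)_k:=\{s\in R_k:\ \psi_\xi(s)\geq k(\xi(y)-\eps|\xi|)\text{ for all }\xi\in V\}.
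\]
By Proposition \ref{prop:recession}(i), it is enough to test $\xi=\pm e_i$. The same proposition gives $R_k=W(0,A)_k$, and
\begin{equation}\label{eq:approxweight}
|\psi_\xi(s)/k-\xi(y)|\leq\eps|\xi|,\qquad s\in W(y,\eps)_k\setminus\{0\}.
\end{equation}
Multiplicativity gives
\begin{equation}\label{eq:mult}
W(y,\eps)_k\cdot W(y',\eps')_l\subset W\Big(\frac{ky+ly'}{k+l},\frac{k\eps+l\eps'}{k+l}\Big)_{k+l}.
\end{equation}

\begin{lemma}\label{lem:packing}
Let $Q\subset V^*$ be a convex set of dimension $d$. There exist $c,\eps_0>0$ such that for $\eps<\eps_0$, every translate of $Q$ contains at least $c\eps^{-d}$ points $y$ for which the sum of the spaces $W(y,\eps)_k$ is direct for all $k$.
\end{lemma}

\begin{proof}
Choose $d$ coordinates onto which $Q$ projects with nonempty interior. Take one point above each point of the grid $3\eps\mathbb{Z}^d$ that lies in the projection.

Consider a linear relation among the corresponding spaces. Group its terms according to the value $a$ of one chosen coordinate $e_i$, and let $\sigma_a$ be the sum of each group. Then $\psi_{e_i}(\sigma_a)\geq k(a-\eps)$ and $\psi_{-e_i}(\sigma_a)\geq-k(a+\eps)$.

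If $a$ is the smallest value with $\sigma_a\neq0$, the relation gives $\psi_{e_i}(\sigma_a)\geq k(a+2\eps)$. This contradicts $\psi_{e_i}+\psi_{-e_i}\leq0$. So each group sums to zero, and we repeat the argument with the other chosen coordinates.
\end{proof}

To show that these spaces almost span, we attach to each subspace $U\subset R_k$ the defect
\[
\delta_\xi(U):=-w_{\psi_\xi}(U)-w_{\psi_{-\xi}}(U).
\]
It is nonnegative, as one sees in a common orthogonal basis of $U$. By \eqref{eq:weight}, the weight is supermodular on subspaces, and it is Lipschitz along inclusions. This gives
\begin{align}
\delta_\xi(U\cap U')&\leq\delta_\xi(U)+\delta_\xi(U'),\label{eq:submod}\\
|\delta_\xi(U)-\delta_\xi(U')|&\leq2Ak|\xi|\dim(U/U')\quad\text{if }U'\subset U.\label{eq:lip}
\end{align}

A sequence of subspaces $U_k\subset R_k$ is \emph{balanced} if $\delta_\xi(U_k)=o(kN_k)$ for every $\xi$. By \eqref{eq:volzero}, the sequence $R_k$ is balanced. By \eqref{eq:submod}, intersections of balanced sequences are balanced.

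\begin{lemma}\label{lem:balanced}
Let $\chi$ be one of the filtrations $\Phi_\eta$ or $\psi_\eta$. If $t$ is not an atom of $\mu_\chi$, then the sequence $\F^{tk}_\chi R_k$ is balanced.
\end{lemma}

\begin{proof}
Since $\psi$ is its own recession flat, we may assume that $\chi=\Phi_\eta$. By \eqref{eq:affine}, the function $q(r):=\langle\Phi_{\eta+r\xi},\Phi_{\eta+r\xi}\rangle$ is a polynomial on every bounded interval, hence on $\R$. By Proposition \ref{prop:recession}(ii),
\[
q(\pm r)=\langle\chi,\chi\rangle+2r\langle\chi,\psi_{\pm\xi}\rangle+O(r^2),\qquad r\geq0 .
\]
Differentiability of $q$ at $0$ now gives
\begin{equation}\label{eq:parallel}
\langle\chi,\psi_\xi\rangle+\langle\chi,\psi_{-\xi}\rangle=0 .
\end{equation}

Choose $C>|t|+1$ with $|\chi|\leq Ck$. If $(s_i)$ is a common orthogonal basis for $\chi$ and a filtration $\chi'$, then
\[
\int_{-C}^Cw_{\chi'}(\F^{\tau k}_\chi R_k)\,d\tau=\sum_i\chi'(s_i)\Big(\frac{\chi(s_i)}{k}+C\Big).
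\]
Apply this to $\chi'=\psi_{\pm\xi}$, and use \eqref{eq:volzero} and \eqref{eq:parallel}. We obtain
\[
\int_{-C}^C\delta_\xi(\F^{\tau k}_\chi R_k)\,d\tau=o(kN_k).
\]
The integrand is nonnegative. Averaging \eqref{eq:lip} over $\tau\in[t,t+h]$, where $0<h<1$, we find
\[
\limsup_k\frac{\delta_\xi(\F^{tk}_\chi R_k)}{kN_k}\leq2A|\xi|\,\mu_\chi([t,t+h]).
\]
The right side tends to $0$ with $h$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $U_k$ be balanced and let $\eps>0$. Then there is a finite set $Y\subset V^*$ such that $\sum_{y\in Y}U_k\cap W(y,\eps)_k$ has codimension $o(N_k)$ in $U_k$.
\end{proposition}

\begin{proof}
Fix $i$. Choose numbers $t_0<\dots<t_M$ with $t_0<-A$ and $t_{M-1}>A$, and with all gaps at most $\eps$. We require that no $t_j$ is an atom of $\mu_{\psi_{e_i}}$, and that no $-t_j$ is an atom of $\mu_{\psi_{-e_i}}$. By Lemma \ref{lem:balanced}, the sequences
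\[
U_k^j:=U_k\cap\F^{t_jk}_{\psi_{e_i}}R_k\cap\F^{-t_{j+2}k}_{\psi_{-e_i}}R_k,\qquad 0\leq j\leq M-2,
\]
are balanced.

Take a common orthogonal basis of $U_k$ for $\psi_{e_i}$ and $\psi_{-e_i}$. To each of its elements $s$ attach the interval $[\psi_{e_i}(s)/k,\,-\psi_{-e_i}(s)/k]\subset[-A,A]$. The lengths of these intervals add up to $\delta_{e_i}(U_k)/k=o(N_k)$. So all but $o(N_k)$ of them are shorter than the smallest gap, and the corresponding vectors lie in some $U_k^j$.

Thus $\sum_jU^j_k$ has codimension $o(N_k)$ in $U_k$. Applying this step successively for $i=1,\dots,m$ proves the proposition.
\end{proof}

\subsection*{The moment body and the dimension bound}

We define the \emph{moment body} of $\psi$ by
\[
P:=\{y\in V^*:\ \text{for each $\eps>0$ there is $k\geq1$ with }W(y,\eps)_k\neq0\}.
\]
If $W(y_j,\eps_j)_{k_j}\neq0$ and $\eps_j\to0$, then a subsequence of $y_j$ converges to a point of $P$. Hence $P$ is compact and contained in $\{|y|\leq A\}$. It is nonempty by Proposition \ref{prop:span}, and convex by \eqref{eq:mult}.

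Put $B:=1+4A$. For $y\in P$ we have $R_l\subset W(y,2A)_l$. So \eqref{eq:mult} gives
\begin{equation}\label{eq:thicken}
W(y,\eps)_{K-l}\cdot R_l\subset W(y,B\eps)_K\qquad\text{if }l\leq2\eps K .
\end{equation}

\begin{proposition}\label{prop:rank}
The set $P$ spans $V^*$, and $\dim P\leq n$. Consequently $m\leq n+1$. If $m=n+1$, then $\dim P=n$ and restriction identifies $V$ with $\Aff(P)$.
\end{proposition}

\begin{proof}
Suppose that $\xi$ vanishes on $P$, and let $\eta>0$. For small $\eps$, \eqref{eq:approxweight} shows that $\psi_{\pm\xi}\geq-\eta k$ on every space $W(y,\eps)_k$. By Proposition \ref{prop:span}, both measures $\mu_{\psi_{\pm\xi}}$ are then supported in $[0,\infty)$. By \eqref{eq:volzero}, both are the Dirac mass at $0$. Thus $\psi_\xi\sim\triv$, and so $\xi=0$.

Next let $y\in P$, let $\eps$ be small, and take $s\in W(y,\eps)_k\setminus\{0\}$. For large $K$, write $K=jk+l$ with $\eps K\leq l<\eps K+k$. By \eqref{eq:thicken}, $s^jR_l\subset W(y,B\eps)_K$. Hence
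\[
\liminf_K\dim W(y,B\eps)_K/N_K\geq\eps^n.
\]
Lemma \ref{lem:packing} now gives $c(B\eps)^{-\dim P}\eps^n\leq1$ for all small $\eps$. So $\dim P\leq n$.
\end{proof}

\subsection*{Construction of the divisors}

From now on we assume that $m=n+1$. The next estimate is the heart of the argument.

\begin{proposition}\label{prop:pencil}
There is a constant $C$ with the following property. If $y\in P$ and $\eps>0$, and if $s\in W(y,\eps)_k$ and $s'\in W(y,\eps)_{k'}$ are nonzero, then
\[
\Big\|\frac{\dv s}{k}-\frac{\dv s'}{k'}\Big\|_{\mathcal D}\leq C\eps .
\]
\end{proposition}

\begin{proof}
The left side is at most $2L^n$, so we may assume that $\eps$ is small. Apply Lemma \ref{lem:packing} to the set $\frac12(y+P)$ at scale $B\eps$. We obtain at least $c(B\eps)^{-n}$ points $z_a=\frac12(y+y_a)$, with $y_a\in P$, whose spaces $W(z_a,B\eps)_K$ are independent.

Choose nonzero sections $\sigma_a\in W(y_a,\eps)$. After passing to powers, we may assume that $s$, $s'$ and all the $\sigma_a$ have the same degree $k$.

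Write $s=bu$ and $s'=bu'$, where $u,u'$ are sections of a line bundle whose divisors have no common component. Let $M=\dv u$. We need to bound $\|\dv s-\dv s'\|_{\mathcal D}=2\deg M$, and we may assume that $M\neq0$. Consider the spaces
\[
T_j:=\sum_{i=0}^ju^i(u')^{j-i}R_l=u\,T_{j-1}+(u')^jR_l .
\]
Restriction to the scheme $M$ kills $uT_{j-1}$, and $u'$ is not a zero divisor on $M$. So $\dim T_j\geq\dim T_{j-1}+\dim R_l|_M$. Therefore, as $l\to\infty$,
\[
\dim T_j\geq j\big(h^0(lL)-h^0(lL-M)\big)=j\Big(\frac{\deg M}{(n-1)!}+o(1)\Big)l^{n-1}.
\]

For large $K$, write $K=2jk+l$ with $\eps K\leq l<\eps K+2k$. By \eqref{eq:mult} and \eqref{eq:thicken},
\[
\sigma_a^j\,b^j\,T_j\subset W(z_a,B\eps)_K
\]
for every $a$. These spaces are independent, so their dimensions add up to at most $N_K$. Dividing by $K^n$ and letting $K\to\infty$, we arrive at
\[
c(B\eps)^{-n}\cdot\frac{1-\eps}{2k}\cdot\frac{\deg M}{(n-1)!}\,\eps^{n-1}\leq\frac{L^n}{n!}.
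\]
Hence $\deg M\leq C\eps k$, as required.
\end{proof}

Since $\mathcal D$ is complete, for each $y\in P$ there is a unique $D_y\in\mathcal D$ such that
\begin{equation}\label{eq:Dy}
\|k^{-1}\dv s-D_y\|_{\mathcal D}\leq C\eps\qquad\text{for all }\eps>0,\ k\geq 1,\ s\in W(y,\eps)_k\setminus\{0\}.
\end{equation}
This divisor is effective and numerically equivalent to $L$. At this stage it may have infinitely many components.

The inclusion $W(y,\eps)\subset W(y',\eps+|y-y'|)$ shows that $y\mapsto D_y$ is Lipschitz. By \eqref{eq:mult} it preserves rational convex combinations, so it is affine.

For a filtration $\chi$ and $y\in P$, we define
\[
f_\chi(y):=\lim_{\eps\to0}\ \sup\{\chi(s)/k:\ k\geq1,\ s\in W(y,\eps)_k\setminus\{0\}\}.
\]
The same two observations show that $f_\chi$ is usc and concave, so $f_\chi\in\Conc(P)$. By \eqref{eq:approxweight} we have $f_{\psi_\xi}=\xi$. Proposition \ref{prop:recession}(ii) gives $\Phi_0+\psi_\xi\leq\Phi_\xi\leq\Phi_0-\psi_{-\xi}$, and hence
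\begin{equation}\label{eq:fshift}
f_{\Phi_\xi}=f_{\Phi_0}+\xi .
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\chi$ be one of the filtrations $\Phi_\xi$ or $\psi_\xi$. Then for every valuation $v$,
\[
\varphi_\chi(v)=\max_{y\in P}\big(f_\chi(y)-v(D_y)\big).
\]
\end{proposition}

\begin{proof}
Recall that $v$ is continuous on $\mathcal D$. Testing $\varphi_\chi(v)$ on sections of $W(y,\eps)$ and using \eqref{eq:Dy}, we get $\varphi_\chi(v)\geq f_\chi(y)-v(D_y)$.

For the reverse inequality, fix $s\in R_k\setminus\{0\}$. Let $t<\chi(s)/k$ be a number that is not an atom of $\mu_\chi$, and put $U_K:=\F^{tK}_\chi R_K$. Fix a small $\eta>0$ and write $K=jk+l$ with $\eta K\leq l<\eta K+k$.

For large $K$, the space $s^jR_l$ lies in $U_K$ and has dimension $(\eta^n+o(1))N_K$. Each of its nonzero elements $\sigma$ satisfies
\begin{equation}\label{eq:vsigma}
v(\sigma)/K\leq v(s)/k+2C_v\eta .
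\end{equation}

The sequence $U_K$ is balanced by Lemma \ref{lem:balanced}. Given $\eps>0$, Proposition \ref{prop:span} shows that for large $K$, some nonzero $\sigma\in s^jR_l$ is a sum of elements of the spaces $U_K\cap W(y,\eps)_K$. One of the nonzero summands has valuation at most $v(\sigma)$, so it also satisfies \eqref{eq:vsigma}.

Let $\eps\to0$, and pass to a subsequence along which the grades of these summands converge to a point $y\in P$. Then $f_\chi(y)\geq t$, and \eqref{eq:Dy} gives $v(D_y)\leq v(s)/k+2C_v\eta$. Letting $\eta\to0$ and $t\to\chi(s)/k$, we obtain
\[
\max_{y\in P}\big(f_\chi(y)-v(D_y)\big)\geq\frac{\chi(s)-v(s)}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dimension bound is Proposition \ref{prop:rank}, so we assume that $m=n+1$. We first check that $D$ is a toric system.

Apply Proposition \ref{prop:formula} to $\psi_0=\triv$ and to $v=\ord_x$, where $x\in X$. It gives $\min_y\ord_x(D_y)=0$. So for each $x$, some $D_y$ has no component through $x$.

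Next we show that only finitely many components occur. Fix $y_0$ in the relative interior of $P$. By compactness, there is $c>0$ such that $\xi(y_0)\geq c|\xi|$ whenever $\xi\geq0$ on $P$. Fix a nonzero section $s\in W(y_0,c/2)_k$.

Let $E$ be a prime divisor that occurs in some $D_y$. Its coefficient is a nonzero, nonnegative affine function on $P$, so it is the restriction of some $\xi\in V$. Proposition \ref{prop:formula} gives
\[
\varphi_{\psi_\xi}(\ord_E)=\max_P(\xi-\xi)=0.
\]
By the definition of $\varphi_{\psi_\xi}$, it follows that
\[
\ord_E(s)\geq\psi_\xi(s)\geq k\big(\xi(y_0)-\tfrac c2|\xi|\big)>0 .
\]
So $E$ is one of the finitely many components of $\dv s$. Hence $D$ is a toric system.

Put $f:=f_{\Phi_0}$. By Proposition \ref{prop:formula} and \eqref{eq:fshift}, $\varphi_{\Phi_\xi}=\varphi_{f+\xi}$. Since $\Phi_\xi$ is maximal, we conclude that $\Phi_\xi=\chi_{f+\xi}$.

For uniqueness, consider any representation of this form. By Lemma \ref{lem:levels}(iii),
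\[
\varphi_{\Phi_\xi}(v)=\max_{y\in P}\big(f(y)-v(D_y)+\xi(y)\big),\qquad \xi\in V.
\]
By Legendre duality, these numbers determine the function $f-v(D_\bullet)$, extended by $-\infty$ outside $P$. The trivial valuation then recovers $P$ and $f$, and the valuations $\ord_E$ recover $D$.

Finally, $P$ and $D$ were constructed from $\psi$ alone. So every flat parallel to $\Phi$ has the form $\xi\mapsto\chi_{g+\xi}$. Conversely, all such maps are flats parallel to $\Phi$, by Theorem \ref{thm:exist}.
\end{proof}

Corollary \ref{cor:rho} follows at once, since an $n$-dimensional polytope with at most $n+1$ facets is a simplex.

\section{Applications to Okounkov bodies}\label{sec:body}

\begin{proof}[Proof of Theorem \ref{thm:body}]
The implication (ii)$\Rightarrow$(i) is Theorem \ref{thm:exist}, and the embedding $f\mapsto\chi_f$ preserves order.

Conversely, let $\iota$ be an embedding as in (i). For $g\in\Conc(\Delta)$, the maps $\ell\mapsto\iota(g+\ell)$ are mutually parallel flats defined on $V=\Aff(\Delta)$. By Theorem \ref{thm:main} they share one toric system on a body $P\subset V^*$. Thus $\iota(g)=\chi_{Sg}$ for a map $S:\Conc(\Delta)\to\Conc(P)$, and $S(g+\ell)=Sg+\ell|_P$. It is enough to show that $P$ and $\Delta$ are affinely isomorphic.

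By Theorem \ref{thm:exist}, $S$ is an isometry for the $L^p$ norms. Since $L^p(P)$ is strictly convex, $S$ is affine. Differences of concave functions include all polynomials. So $S-S0$ extends to a linear isometry
\[
T:L^p(\Delta)\to L^p(P),
\]
which maps $\Aff(\Delta)$ bijectively onto $\Aff(P)$.

We claim that $T$ sends the indicators of disjoint sets to functions with disjoint supports. For $p\neq2$ this is a theorem of Lamperti \cite{Lam58}.

For $p=2$, note that $\chi_f\leq\chi_{f'}$ implies $\int|f'-f|=\int(f'-f)$, by Theorem \ref{thm:exist} and \eqref{eq:voleq}. Hence $S$ preserves order. Nonnegative polynomials are dense among nonnegative functions, so $T$ is a positive operator. It therefore maps disjoint indicators to orthogonal nonnegative functions, and the claim follows.

Let $h:=T1$, a nonzero affine function. By the claim, the map $g\mapsto Tg/h$ sends indicators to indicators. Hence it is multiplicative on bounded measurable functions and does not increase the sup norm.

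Let $z_1,\dots,z_n$ be affine coordinates on $\Delta$, and put $\tau:=(Tz_1/h,\dots,Tz_n/h)$. Then $\tau$ is essentially bounded on $P$, and $Tq=h\cdot q\circ\tau$ for every polynomial $q$. Since $T$ is an isometry, $\tau$ pushes the measure $|h|^pdy$ on $P$ forward to the Lebesgue probability measure of $\Delta$.

The functions $h,Tz_1,\dots,Tz_n$ form a basis of $\Aff(P)$. So $\tau$ is a projective transformation, and its Jacobian is a constant multiple of $|h|^{-n-1}$. The change of variables formula shows that $|h|^{p+n+1}$ is constant almost everywhere on $P$. Thus $h$ is constant, $\tau$ is affine, and $\tau(P)=\Delta$.
\end{proof}

Every simplex carries a toric system. Indeed, if $aL$ is very ample, take $D_y=a^{-1}\sum_{j=0}^ny_jH_j$ with general $H_j\in|aL|$. In contrast, the two Okounkov bodies below carry none. We refer to \cite{LM09} for the definition of these bodies.

\begin{example}
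Let $X=\mathbb{P}^3$ and $L=\mathcal O(1)$. Take the flag formed by a smooth quadric, a line on it, and a point of that line. Dividing a form of degree $k$ by the $j$-th power of the quadric and restricting, we obtain all sections of bidegree $(k-2j,k-2j)$. So the Okounkov body is the square pyramid
\[
\{(t,a,b):\ 0\leq t\leq\tfrac12,\ \ 0\leq a,b\leq1-2t\}.
\]
It is not simple, so Theorem \ref{thm:shape} excludes it.
\end{example}

\begin{example}
Let $X$ be a simple abelian surface with $\rho(X)\geq2$. Any two curves on $X$ meet. By Theorem \ref{thm:shape}, only triangles carry toric systems.

Let $C$ be a smooth curve that is not numerically proportional to $L$, and let $\mu$ be the largest number such that $L-\mu C$ is nef. The Okounkov body of a flag $C\ni x$ is
\[
\{(t,a):\ 0\leq t\leq\mu,\ \ 0\leq a\leq(L-tC)\cdot C\},
\]
see \cite[Section 6]{LM09}. Since $C$ is ample and $L-\mu C$ is a nonzero nef class, this body is a quadrilateral. It is simple and has at most $2+\rho(X)$ facets. So these two conditions of Theorem \ref{thm:shape} alone do not suffice.
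\end{example}

\end{document}
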